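# A short proof of Hölder–logarithmic stability for the Gel'fand–Calderón problem in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santacesaria proved a Hölder–logarithmic stability estimate for recovering a potential in the plane from its Dirichlet-to-Neumann map at large positive energy. His proof rests on a stability analysis of a non-local Riemann–Hilbert problem. We give a short, self-contained proof of the full theorem, with explicit constants. It uses a first-order ordinary differential equation, a Neumann series in the algebra of absolutely convergent Fourier series, Green's formula and Fourier inversion.

## 1. Introduction

Let $D\subset\mathbb R^2$ be a bounded domain with $C^2$ boundary of length $|\partial D|$. Fix $L>0$ such that
$$\overline D\subset B:=\{x\in\mathbb R^2:|x|<L\}.$$
Throughout, $m>2$ is an integer, $E>0$, and $v_1,v_2\in W^{m,1}(\mathbb R^2)$ are real or complex potentials with
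$$\operatorname{supp}v_j\subset D,\qquad \|v_j\|_{m,1}:=\max_{|J|\le m}\|\partial^Jv_j\|_{L^1(\mathbb R^2)}\le N .$$
We assume that $0$ is not a Dirichlet eigenvalue of $-\Delta+v_j-E$ in $D$. The Dirichlet-to-Neumann map $\Phi_j$ sends $u|_{\partial D}$ to $\partial_\nu u|_{\partial D}$ for every solution $u\in H^1(D)$ of $(-\Delta+v_j)u=Eu$. Put
$$\delta=\|\Phi_2-\Phi_1\|_{L^\infty(\partial D)\to L^\infty(\partial D)} .$$

**Theorem 1.** *There are a threshold $E_1(\,\cdot\,,D)$ and a constant $C_1=C_1(D,N,m)$ with the following property. If $E>E_1(\|v_j\|_{m,1},D)$ for $j=1,2$, then for every $0<\tau\le1$,*
$$\|v_2-v_1\|_{L^\infty(D)}\le C_1\Big(E\delta^\tau+\big(\sqrt E+(1-\tau)\log(3+\delta^{-1})\big)^{-(m-2)}\Big).\tag{1}$$
*For $\delta=0$ the conclusion is that $v_1=v_2$.*

This is the main theorem of Santacesaria [14, Theorem 1.1], where it is stated for real potentials and for $\delta<\tilde\delta(\tau)$.

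### Previous work

Logarithmic stability is due to Alessandrini [2] in dimension $d\ge3$. In the plane it is due to Novikov and Santacesaria [13], following Bukhgeim's uniqueness theorem [3]. For $d\ge3$, estimates that improve as the energy grows were proved by Isakov [7], by Isaev and Novikov [6], and by Isakov, Nagayasu, Uhlmann and Wang [9].

The only earlier proof of Theorem 1 known to me is that of [14]. It passes from $\Phi_j$ to generalised scattering data, and then proves stability for Novikov's non-local Riemann–Hilbert problem [11]. It relies on the high-energy estimates of [12] and on Vekua's theory of generalised analytic functions.

Direct arguments that include $d=2$ are known in restricted settings. Isakov, Lu and Xu [8] treat the linearised problem. Liimatainen, Salo and Trad [10] prove Lipschitz stability at high energy when $v_2-v_1$ is band-limited.

### What is new

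The contribution of this paper is an elementary proof of Theorem 1, with no scattering theory, $\bar\partial$-equation or Riemann–Hilbert problem. We deduce the theorem from the following explicit estimate.

**Theorem 2.** *There is a constant $K=K(L)$ such that, if $\sqrt E\ge K\|v_j\|_{3,1}$ for $j=1,2$, then for every $\rho\ge0$,*
$$\|v_2-v_1\|_{L^\infty(D)}\le|\partial D|\,(E+\rho^2)\,e^{2L\rho}\,\delta+2N\,(E+\rho^2)^{-(m-2)/2}.\tag{2}$$

Here is the idea. As usual, we test $w=v_2-v_1$ against a product of solutions $e^{ik_j\cdot x}\mu_j$ with $k_j\cdot k_j=E$ and $k_1+k_2=p$. This determines $\hat w(p)$ up to the error
$$\int e^{ip\cdot x}\,w\,(\mu_1\mu_2-1)\,dx.$$
For $d\ge3$ one can make the error small by taking $|\operatorname{Im}k_j|$ large. In the plane this is impossible, because $E$ and $p\neq0$ determine the pair $\{k_1,k_2\}$.

Instead we make $\mu_j-1$ small in the *Wiener algebra*, uniformly in $k_j$. The error is then at most $\frac12\sup|\hat w|$, and it can be absorbed. The required solutions need only exist in $B$, so we can build them by hand, one Fourier mode at a time.

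Several ingredients have precedents. Exponential solutions go back to Faddeev [4] and Sylvester–Uhlmann [15], and their construction by Fourier series to Hähner [5]. Novikov [12] estimated Faddeev's solutions on the Fourier side at high energy. Factoring a symbol in one variable is a classical device in resolvent estimates [1]. Absorption of the error term appears in [9] and [10].

No result of these papers is used below. Besides basic Fourier analysis, we use only interior regularity for the Laplacian: if $\psi$ and $\Delta\psi$ lie in $L^2(B)$, then $\psi\in H^2_{\rm loc}(B)$.

## 2. Three standard facts

For $\zeta,\xi\in\mathbb C^2$ we write $\zeta\cdot\xi=\zeta_1\xi_1+\zeta_2\xi_2$, without conjugation.

**Fourier decay.** Put $\hat v(p)=\int_{\mathbb R^2}e^{ip\cdot x}v(x)\,dx$ for $p\in\mathbb R^2$. One coordinate of $p$ has modulus at least $|p|/2$. Integrating by parts $l$ times in that variable gives
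$$|\hat v(p)|\le\|v\|_{l,1}\min\{1,(|p|/2)^{-l}\},\qquad v\in W^{l,1}(\mathbb R^2).\tag{3}$$
In particular $\hat v_j\in L^1(\mathbb R^2)$, so we may take $v_j$ continuous.

**The Wiener algebra.** Let $\Gamma=\frac{\pi}{2L}\mathbb Z^2$, and let $A$ be the space of $4L$-periodic functions
$$f(x)=\sum_{n\in\Gamma}f_ne^{in\cdot x},\qquad \|f\|_A:=\sum_{n\in\Gamma}|f_n|<\infty .$$
This is a Banach space of continuous functions, with $\|fg\|_A\le\|f\|_A\|g\|_A$ and $\sup|f|\le\|f\|_A$. If $w\in L^1(\mathbb R^2)$, $f\in A$ and $p\in\mathbb R^2$, then termwise integration gives
$$\Big|\int e^{ip\cdot x}\,w f\,dx\Big|=\Big|\sum_{n\in\Gamma}f_n\,\hat w(p+n)\Big|\le\|f\|_A\,\sup_{\mathbb R^2}|\hat w| .\tag{4}$$

We use two kinds of elements of $A$. First, let $v\in W^{3,1}(\mathbb R^2)$ be supported in $D$. Its $4L$-periodisation agrees with $v$ in $B$ and has Fourier coefficients $(4L)^{-2}\hat v(-n)$. We denote it again by $v$ when working in $A$. Since $\sum_{n\in\Gamma\setminus\{0\}}|n|^{-3}<\infty$, (3) gives
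$$\|v\|_A\le c_L\|v\|_{3,1},\tag{5}$$
where $c_L$ depends only on $L$.

Second, the triangle wave
$$X(x)=\frac{8L}{\pi^2}\sum_{l\ge0}\frac{(-1)^l}{(2l+1)^2}\sin\frac{(2l+1)\pi x_1}{2L}$$
has $\|X\|_A=L$ and satisfies $X(x)=x_1$ for $|x_1|\le L$, hence in $B$.

**Alessandrini's identity** [2]. Suppose that $\psi_j\in H^1(D)\cap C(\overline D)$ solves $(-\Delta+v_j)\psi_j=E\psi_j$ in $D$, for $j=1,2$. Then
$$\Big|\int_D(v_2-v_1)\psi_1\psi_2\,dx\Big|\le|\partial D|\;\delta\;\sup_{\partial D}|\psi_1|\;\sup_{\partial D}|\psi_2|.\tag{6}$$
To see this, put $q_j(u,\phi)=\int_D(\nabla u\cdot\nabla\phi+(v_j-E)u\phi)\,dx$. Green's formula says that $\int_{\partial D}\phi\,\Phi_ju=q_j(u,\phi)$ whenever $u$ solves the $j$-th equation and $\phi\in H^1(D)$. Since $q_1$ is symmetric, so is $\Phi_1$. Therefore
$$\int_{\partial D}\psi_1\,(\Phi_2-\Phi_1)\psi_2=q_2(\psi_2,\psi_1)-q_1(\psi_1,\psi_2)=\int_D(v_2-v_1)\psi_1\psi_2\,dx,$$
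which gives (6).

## 3. Exponential solutions

We first solve the Helmholtz equation whose source is a single exponential. The bound is uniform in the frequency $\zeta$, including the resonant case $\zeta\cdot\zeta=E$.

**Lemma 3.** *For every $\zeta\in\mathbb C^2$ there is $h_\zeta\in A$ such that*
$$(-\Delta-E)(e^{i\zeta\cdot x}h_\zeta)=e^{i\zeta\cdot x}\quad\text{in }B,\qquad \|h_\zeta\|_A\le\frac{2L}{\sqrt E}.$$

*Proof.* Exchanging the coordinates if necessary, assume $|\zeta_1|\ge|\zeta_2|$. We look for a function $h$ of $x_1$ alone. Choose $\omega\in\mathbb C$ with $\omega^2=E-\zeta_2^2$, and put
$$P=-i\partial_{x_1},\qquad a=\zeta_1+\omega,\qquad b=\zeta_1-\omega .$$
The equation for $h$ is $\big((P+\zeta_1)^2+\zeta_2^2-E\big)h=1$, that is,
$$(P+a)(P+b)h=1\quad\text{in }B.$$
Choose the sign of $\omega$ so that $|a|\ge|b|$. By the parallelogram law,
$$|a|^2\ge\tfrac12(|a|^2+|b|^2)=|\zeta_1|^2+|\omega|^2\ge|\zeta_2^2|+|E-\zeta_2^2|\ge E .$$
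So it suffices to find $g\in A$, depending on $x_1$ alone, with $(P+b)g=1$ in $B$ and $\|g\|_A\le2L$. Indeed, $h_\zeta=g/a$ then has the required norm, and $(P+a)(P+b)h_\zeta=(P+a)a^{-1}=1$ in $B$.

If $|b|\ge1/L$, take $g=1/b$. If $|b|<1/L$, take
$$g=-\sum_{l\ge1}\frac{b^{\,l-1}(-iX)^l}{l!},\qquad\text{so that}\qquad\|g\|_A\le L\sum_{l\ge1}\frac1{l!}\le2L .$$
In $B$ this function equals $(1-e^{-ibx_1})/b$, or $ix_1$ if $b=0$. In both cases $(P+b)g=1$. ∎

**Lemma 4.** *Let $v\in A$ satisfy $12L\|v\|_A\le\sqrt E$, and let $k\in\mathbb C^2$ satisfy $k\cdot k=E$. Then $(-\Delta+v)\psi=E\psi$ has a solution $\psi\in H^2_{\rm loc}(B)$ of the form*
$$\psi=e^{ik\cdot x}\mu,\qquad\mu\in A,\qquad\|\mu-1\|_A\le\tfrac15 .$$

*Proof.* Define a linear operator $G:A\to A$ by
$$Gf=\sum_{n\in\Gamma}f_n\,e^{in\cdot x}\,h_{k+n}.$$
By Lemma 3 the series converges absolutely in $A$, and $\|G\|\le2L/\sqrt E$. In particular it converges uniformly, so it may be differentiated termwise in the sense of distributions. Hence
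$$(-\Delta-E)(e^{ik\cdot x}Gf)=\sum_{n\in\Gamma}f_ne^{i(k+n)\cdot x}=e^{ik\cdot x}f\quad\text{in }B.\tag{7}$$

The operator $f\mapsto G(vf)$ has norm at most $1/6$ on $A$. The Neumann series therefore gives $\mu\in A$ with
$$\mu=1-G(v\mu),\qquad\|\mu-1\|_A\le\sum_{l\ge1}6^{-l}=\tfrac15 .$$
Put $\psi=e^{ik\cdot x}\mu$. Since $(-\Delta-E)e^{ik\cdot x}=0$, (7) gives $(-\Delta-E)\psi=-v\psi$ in $B$. Thus $\psi$ and $\Delta\psi$ are bounded in $B$, and so $\psi\in H^2_{\rm loc}(B)$. ∎

## 4. Proof of Theorem 2

Take $K=12Lc_L$. By (5), Lemma 4 applies to both $v_1$ and $v_2$. Put
$$w=v_2-v_1,\qquad M=\sup_{\mathbb R^2}|\hat w|,\qquad r=\sqrt{E+\rho^2},\qquad\eta=|\partial D|\,e^{2L\rho}\,\delta .$$
By (3), $M\le2N<\infty$.

**Step 1: low frequencies.** Let $p\in\mathbb R^2$ with $|p|\le2r$. Choose a unit vector $\theta\in\mathbb R^2$ orthogonal to $p$, and set
$$k_1=\frac p2+\sqrt{E-\frac{|p|^2}4}\;\theta,\qquad k_2=\frac p2-\sqrt{E-\frac{|p|^2}4}\;\theta .$$
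The square root may be imaginary. We have $k_j\cdot k_j=E$ and $k_1+k_2=p$. Also $|\operatorname{Im}k_j|\le\rho$, because $E-|p|^2/4\ge-\rho^2$.

Let $\psi_j=e^{ik_j\cdot x}\mu_j$ be the solution given by Lemma 4 for $v_j$ and $k_j$. Then $\psi_j\in H^1(D)\cap C(\overline D)$, and
$$\sup_{\overline D}|\psi_j|\le\tfrac65e^{L\rho},\qquad\|\mu_1\mu_2-1\|_A\le\tfrac15+\tfrac15+\tfrac1{25}<\tfrac12 .$$
Since $w$ is supported in $D$,
$$\hat w(p)=\int_Dw\,\psi_1\psi_2\,dx-\int_{\mathbb R^2}e^{ip\cdot x}\,w\,(\mu_1\mu_2-1)\,dx .$$
Apply (6) to the first integral and (4) to the second. As $(6/5)^2<3/2$, we obtain
$$|\hat w(p)|\le\tfrac32\eta+\tfrac12M\qquad\text{for }|p|\le2r.$$

**Step 2: absorption.** For $|p|>2r$, (3) gives $|\hat w(p)|\le2Nr^{-m}$. Together with Step 1, this shows that
$$M\le\max\{\tfrac32\eta+\tfrac12M,\;2Nr^{-m}\}.$$
Since $M$ is finite, it follows that
$$M\le3\eta+2Nr^{-m}.\tag{8}$$

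**Step 3: Fourier inversion.** By (3) and $m\ge3$,
$$\|w\|_{L^\infty}\le\frac1{4\pi^2}\Big(4\pi r^2M+2N\int_{|p|>2r}\Big(\frac{|p|}2\Big)^{-m}dp\Big)\le\frac{r^2M+4Nr^{2-m}}{\pi},\tag{9}$$
because the integral equals $8\pi r^{2-m}/(m-2)$. Inserting (8) gives
$$\|w\|_{L^\infty}\le\frac3\pi\,r^2\eta+\frac6\pi\,Nr^{2-m}\le r^2\eta+2Nr^{2-m},$$
which is (2). ∎

## 5. Proof of Theorem 1

Take
$$E_1(t,D)=\max\{1,K^2t^2\},\qquad C_1=\max\{4|\partial D|,\;2N(2L+3)^{m-2}\}.$$
Then $E>1$, and Theorem 2 applies because $\|v_j\|_{3,1}\le\|v_j\|_{m,1}$. If $\delta=0$, letting $\rho\to\infty$ in (2) gives $v_1=v_2$.

Let $0<\delta\le1$. Put
$$\lambda=(1-\tau)\log(3+\delta^{-1}),\qquad\rho=\frac{\lambda}{2L+2}.$$
Since $E+\rho^2\le E(1+\rho)^2\le Ee^{2\rho}$, the first term on the right of (2) is at most
$$|\partial D|\,E\,e^{\lambda}\,\delta=|\partial D|\,E\,\delta^\tau(1+3\delta)^{1-\tau}\le C_1E\delta^\tau .$$
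Since $\sqrt E+\lambda\le(2L+3)\sqrt{E+\rho^2}$, the second term is at most $C_1(\sqrt E+\lambda)^{-(m-2)}$. This proves (1), including the endpoint $\tau=1$, where $\rho=0$.

Finally, let $\delta>1$. Inequality (9) holds for every $r>0$. With $r=1$ and $M\le2N$ it gives $\|w\|_{L^\infty}\le2N\le C_1E\delta^\tau$. ∎

Taking $\tau=1/2$ at fixed $E$ also gives the logarithmic estimate of [14, Corollary 1.2]:
$$\|v_2-v_1\|_{L^\infty(D)}\le C_2(E,D,N,m)\,\big(\log(3+\delta^{-1})\big)^{-(m-2)},\qquad0<\delta\le1 .$$
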